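\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\M}{{\mathbb M}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[On generic reconstruction without phase]
{On generic signal reconstruction without phase: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Balan, Casazza and Edidin showed that a generic frame of at least $2N-1$
vectors in $\R^N$, or at least $4N-2$ vectors in $\C^N$, determines every
signal up to a constant phase from the moduli of its coefficients. We give
a short proof which uses no dimension theory. It also yields the sharper
complex bound $4N-4$ of Conca, Edidin, Hering and Vinzant, with genericity
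in the Zariski sense.
\end{abstract}

\maketitle

\section{Introduction}

In speech processing and in optics one often records the magnitudes of
linear measurements of a signal, while their phases are unreliable or
missing. Balan, Casazza and Edidin \cite{BCE} proved that for generic
measurements of modest redundancy only a constant phase factor is lost.
Their real theorem has a proof of a few lines. The aim of this note is to
give the complex theorem a proof that is almost as elementary.

Let $H$ be $\R^N$ or $\C^N$, and let $M\ge N\ge 1$. A {\em frame} is a
spanning family $\F=\{f_1,\ldots,f_M\}$ in $H$. We identify it with the
$M\times N$ matrix $T$ of its {\em analysis operator},
\[
Tx=(\ip{x}{f_k})_{k=1}^M .
\]
The frame is {\em Parseval} if $T^*T=I$. Write $|v|$ for the vector of
moduli of the entries of $v$, and write $x\sim y$ if $y=\lambda x$ for a
scalar $\lambda$ of modulus one. Reconstruction without phase is possible
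exactly when the map
\begin{equation}
\M:H/{\sim}\ \longrightarrow\ \R^M,\qquad \M(\hat x)=|Tx|
\end{equation}
is injective.

The main theorems of \cite{BCE} state that $\M$ is injective for a generic
frame if $M\ge 2N-1$ in the real case, and if $M\ge 4N-2$ in the complex
case. The complex proof bounds the dimension of a real variety lying over
the Grassmannian. Conca, Edidin, Hering and Vinzant \cite{CEHV} lowered the
bound to $4N-4$. They start from a criterion of \cite{BCMN} involving
Hermitian matrices of rank at most two and complexify an incidence variety.
They then use the dimension of a determinantal variety and the theorem on
dimensions of fibers and images. The more general theorems of Wang and Xu
\cite{WX} and of Dym and Gortler \cite{DG} also rest on the dimension theory
of algebraic or semialgebraic sets. Explicit injective frames with $4N-4$
vectors are known \cite{BH}, but an example does not imply genericity. For
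instance, when $(N,M)=(4,11)$ there is an injective frame \cite{V} and also
a nonempty open set of noninjective ones \cite{L}.

Like \cite{BCE} and \cite{CEHV}, we count parameters. The simplification is
that the equations $|Tx|=|Ty|$ can be {\em solved} for the first column of
$T$. Every noninjective frame turns out to be a limit of matrices
\[
[\,Ba+DBb\mid B\,],\qquad D\ \text{diagonal and unitary}.
\]
With one explicit formula there are no fibers to examine and no equations
whose independence has to be checked. A count of monomials gives a
polynomial that vanishes on all these matrices.

Both tools we use are classical. One is the invariance of $|p|^2-|q|^2$
under the group $U(1,1)$, which Balan \cite{B} has used in this subject. The
other is the usual counting proof that $n$ polynomials in $n-1$ variables
are algebraically dependent. The theorems are not new. What is new, to our
knowledge, is their reduction to the formula above.

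Section \ref{sec2} recalls the real case. Section \ref{sec3} contains the
proof for complex frames, followed by the versions for subspaces and for
Parseval frames. No result from the cited papers is used in the proofs.

\section{Injectivity of $\M$ for Real Frames}\label{sec2}

\begin{thm}[Real frames]\label{real}
Let $H=\R^N$ and $M\ge 2N-1$. Then $\M$ is injective for generic $T$.
\end{thm}

Here and below, a property holds for {\em generic} $T$ if it holds whenever
$P(T)\ne0$, where $P$ is some nonzero real polynomial in the real
coordinates of $T$. For complex $T$ these coordinates are the real and
imaginary parts of the entries. The set $\{P\ne0\}$ is open and dense, and
its complement has measure zero. Corollary \ref{cor} converts this to the
genericity in the Grassmannian used in \cite{BCE}.

\begin{proof}
This is the argument of \cite[Corollary 2.6 and Theorem 2.8]{BCE}. Let $P$
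be the product of the $N\times N$ minors of $T$. Suppose $P(T)\neq0$ and
$|Tx|=|Ty|$. Each row of $T$ annihilates $x-y$ or $x+y$, so one of these two
vectors is annihilated by at least $N$ rows. Any $N$ rows are independent,
so that vector is zero.
\end{proof}

\section{Injectivity of $\M$ for Complex Frames}\label{sec3}

\begin{thm}[Complex frames]\label{complex}
Let $H=\C^N$ and $M\ge 4N-4$. Then $\M$ is injective for generic $T$.
In particular this holds for $M\ge 4N-2$.
\end{thm}

\begin{proof}
Let $X$ be the set of $M\times N$ matrices of the form
\begin{equation}\label{param}
T=[\,Ba+DBb\mid B\,],\qquad
D=\operatorname{diag}(1,e^{i\theta_2},\ldots,e^{i\theta_M}),
\end{equation}
where $B\in\C^{M\times(N-1)}$, $a,b\in\C^{N-1}$ and
$\theta=(\theta_2,\ldots,\theta_M)\in\R^{M-1}$. We need two facts about $X$.

\begin{lemma}\label{solve}
If $|Tx|=|Ty|$ and $|x_1|\ne|y_1|$, then $T\in X$.
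\end{lemma}

\begin{proof}[Proof of Lemma \ref{solve}]
Put $\delta=|x_1|^2-|y_1|^2$ and
\[
u=\frac{\overline{x_1}\,x-\overline{y_1}\,y}{\delta},\qquad
v=\frac{x_1y-y_1x}{\delta}.
\]
For $p,q\in\C$ the cross terms cancel in
\[
|\overline{x_1}\,p-\overline{y_1}\,q|^2-|x_1q-y_1p|^2
=\delta\,(|p|^2-|q|^2).
\]
Taking $p=(Tx)_k$ and $q=(Ty)_k$ for each $k$ gives $|Tu|=|Tv|$.

Since $u_1=1$ and $v_1=0$, we may write $u=(1,-a)$ and $v=(0,b)$. With
$T=[\,c\mid B\,]$ the last equality reads $|c-Ba|=|Bb|$. Hence $c-Ba=DBb$
for a diagonal unitary matrix $D$. Dividing $D$ by its first diagonal entry,
and multiplying $b$ by that entry, we obtain \eqref{param}.
\end{proof}

\begin{lemma}\label{count}
Some nonzero real polynomial $P$ in the $n=2MN$ real coordinates of $T$
vanishes on $X$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{count}]
Let $s$ be the list of real coordinates of $B$, $a$ and $b$. The number of
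real parameters $(s,\theta)$ in \eqref{param} is
\[
2M(N-1)+4(N-1)+(M-1)=n-1-\bigl(M-(4N-4)\bigr)\le n-1 .
\]
The entries of \eqref{param} have degree at most two in $s$ and at most one
in each $e^{i\theta_k}$. So substituting \eqref{param} into a monomial of
degree at most $d$ in the real coordinates of $T$ gives a complex linear
combination of the functions
\[
\prod_j s_j^{\alpha_j}\prod_k e^{i\beta_k\theta_k},\qquad
\alpha_j\in\{0,\ldots,2d\},\quad \beta_k\in\{-d,\ldots,d\}.
\]
There are at most $(2d+1)^{n-1}$ such functions, while there are
$\binom{n+d}{n}\ge d^n/n!$ such monomials. For large $d$ the monomials are
therefore linearly dependent as functions on $X$. A dependence relation is
a nonzero complex polynomial vanishing on $X\subset\R^n$. Its real and
imaginary parts also vanish on $X$, and one of them is nonzero.
\end{proof}

Now suppose that $|Tx|=|Ty|$ with $x\not\sim y$, so that $xx^*\ne yy^*$. We
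show that $P(T)=0$. For a complex $N\times N$ matrix $G$ with first row $g$,
\[
|(Gx)_1|^2-|(Gy)_1|^2=g\,(xx^*-yy^*)\,g^* .
\]
This is a nonzero Hermitian form in $g$, so it is nonzero on a dense set.
Choose invertible matrices $G_j\to I$ at which it is nonzero. Lemma
\ref{solve}, applied to the matrix $TG_j^{-1}$ and the vectors $G_jx$ and
$G_jy$, gives $TG_j^{-1}\in X$. Hence
$P(T)=\lim_j P(TG_j^{-1})=0$.
\end{proof}

{\it Remark}: The same proof also gives Theorem \ref{real}. Over $\R$ the
matrix $D$ is one of finitely many sign matrices. For each of them
\eqref{param} has $(M+2)(N-1)$ parameters, which is less than $MN$ exactly
when $M\ge 2N-1$. The count of monomials gives one polynomial for each $D$,
and $P$ is their product.

\medskip

It remains to restate the two theorems for subspaces and for Parseval
frames. As in \cite[Proposition 2.1]{BCE}, this rests on the fact that
injectivity depends only on the range of $T$. Let $Gr(N,M)$ be the
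Grassmannian of $N$-dimensional subspaces of $\R^M$ or $\C^M$.

\begin{cor}\label{cor}
Let $M\ge 2N-1$ in the real case and $M\ge 4N-4$ in the complex case.
\begin{enumerate}
\item There is an open dense set $U\subset Gr(N,M)$, whose complement is
real algebraic in each standard chart, such that $|v|=|w|$ implies
$v\sim w$ for all $W\in U$ and $v,w\in W$.
\item The map $\M$ is injective for an open dense subset of the $M$-element
Parseval frames.
\end{enumerate}
\end{cor}

\begin{proof}
(1) Take $P$ from Theorem \ref{real} or Theorem \ref{complex}, and let $U$
be the set of ranges of frames $T$ with $P(T)\ne0$. A frame $T$ is a linear
isomorphism from $H$ onto its range $W$, so injectivity of $\M$ is
equivalent to the stated property of $W$.

A standard chart consists of the ranges of the matrices $T_Z$ that have the
identity in $N$ fixed rows and an arbitrary block $Z$ in the other rows. In
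this chart the complement of $U$ is defined by the equations $P(T_ZG)=0$,
one for each invertible $G$, and these are polynomial in the real
coordinates of $Z$. They do not all hold identically, since the matrices
$T_ZG$ fill a nonempty open set. The complement of $U$ is thus a proper real
algebraic subset of every chart, and so it is closed and nowhere dense.

(2) By (1), the Parseval frames with range in $U$ have $\M$ injective and
form a relatively open set. The map $T\mapsto T(T^*T)^{-1/2}$ is a
continuous surjection from frames onto Parseval frames, and it preserves
ranges. It takes the dense set $\{P\ne0\}$ to a dense set of Parseval frames
with range in $U$.
\end{proof}

\end{document}
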